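\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\gnp}{G(n,p)}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A Short Proof of the Critical Bias Theorem for Random Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Glebov, Krivelevich and Naor showed that for
$p=\omega(\frac{\ln n}{n})$, the Maker-Breaker perfect matching,
Hamiltonicity and $k$-connectivity games on $G\sim\gnp$ typically have
critical bias $(1+o(1))\frac{np}{\ln n}$. We give a short,
self-contained proof. Maker wins all three games at once, in $O(n)$
moves, by following a single rule: he claims a random edge at the most
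endangered vertex. When his choices and the board are averaged over
together, $p$ cancels, and his graph can be compared directly with a
random graph in which each vertex picks a constant number of neighbors.
\end{abstract}

\section{Introduction}

A $(1,b)$ \emph{Maker-Breaker game} is given by a finite set $X$, the
\emph{board}, and a family $\mathcal F\subseteq 2^X$ of \emph{target
sets}. The players take turns claiming free elements of $X$, Maker one
per move and Breaker $b$ per move. Maker wins if he comes to own a whole
target set, and Breaker wins otherwise. Extra elements harm neither
player, so there is a \emph{critical bias} $b^*$ such that Breaker wins
exactly when $b\ge b^*$.

Our board is the edge set of a graph $G$ on $n$ vertices. Maker wants a
matching of size $\lfloor n/2\rfloor$ in the game $\mathcal M(G)$, a
Hamilton cycle in $\mathcal H(G)$, and a $k$-vertex-connected spanning
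subgraph in $\mathcal C_k(G)$.

For $G=K_n$, Chv\'atal and Erd\H{o}s \cite{CE} showed that a bias of
$(1+\eps)\frac n{\ln n}$ lets Breaker isolate a vertex. Matching results
for Maker were obtained by Gebauer and Szab\'o \cite{GS} for
connectivity and minimum degree, and by Krivelevich \cite{K} for
Hamiltonicity. Stojakovi\'c and Szab\'o \cite{SS} began the study of
these games on $\gnp$. They conjectured that $\mathcal H(G)$ has
critical bias of order $\frac{np}{\ln n}$ once $p\ge\frac{C\ln n}n$.
Ferber, Glebov, Krivelevich and Naor confirmed this, and their main
theorem also identifies the leading constant.

\begin{theorem}[\cite{FGKN}, Theorem 1.2]\label{main}
Fix a positive integer $k$ and let $p=\omega(\frac{\ln n}n)$. For
$G\sim\gnp$, typically each of $\mathcal M(G)$, $\mathcal H(G)$ and
$\mathcal C_k(G)$ has critical bias $(1+o(1))\frac{np}{\ln n}$.
\end{theorem}

The purpose of this paper is to give a simpler proof of
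Theorem~\ref{main}. We prove one statement for each player. Both hold
whoever moves first.

\begin{theorem}\label{breaker}
For every $0<\eps<1$ there is a constant $C$ with the following
property. If $p\ge\frac{C\ln n}n$ and $b\ge(1+\eps)\frac{np}{\ln n}$,
then in the $(1,b)$ game on $G\sim\gnp$, Breaker typically has a
strategy to leave two vertices isolated in Maker's graph.
\end{theorem}

\begin{theorem}\label{maker}
For every $0<\eps<1$ and every positive integer $k$ there are constants
$C,K$ with the following property. If $p\ge\frac{C\ln n}n$ and
$b\le(1-\eps)\frac{np}{\ln n}$, then in the $(1,b)$ game on
$G\sim\gnp$, Maker typically has a strategy to build a Hamiltonian,
$k$-connected spanning subgraph within $Kn$ moves.
\end{theorem}

Theorem~\ref{main} follows, since a graph with two isolated vertices
contains no target set of any of the three games, while a Hamilton cycle
contains a matching of size $\lfloor n/2\rfloor$. (The second isolated
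vertex is needed only for $\mathcal M(G)$ with $n$ odd.)

The main simplification is on Maker's side. In \cite{FGKN} he plays in
three stages. He first makes small sets expand, using degrees of order
$\ln n/\ln\ln n$. He then makes large sets expand, using Beck's
criterion and fake moves. Finally he adds boosters, whose presence in
$G$ is shown by a union bound over all sparse expanders. Each stage
needs its own facts about the edge distribution of $\gnp$, and some of
these are proved separately in two ranges of $p$.

Here there is one stage, in which Maker claims $K$ random edges at each
vertex. We do not analyze his graph on a fixed board. Instead we keep the
board random. A given pair is an edge of $G$ with probability $p$, and
Maker then picks it with probability $O(\frac1{np})$, so $p$ cancels.
This bounds the distribution of his graph in terms of a random $K$-out
graph on the \emph{complete} graph (Lemma~\ref{compare}). After that,
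neither $G$ nor Breaker appears in the argument. We need only two
properties of $\gnp$ and no case distinction on $p$, and the only
estimates we quote are Chernoff's bounds.

As far as we know, this comparison is new. The other ingredients are
adapted from earlier work, and we include their proofs. The danger
function and the averaging argument in Section~\ref{sec:degree} are due
to Gebauer and Szab\'o \cite{GS}, and combining them with the sparseness
of small sets is an idea of \cite{FGKN}. Letting Maker pick his edges at
random within this strategy is due to Krivelevich \cite{K}. Maker's
graph has been analyzed as a random graph, with a constant factor lost
in the bias, by Bednarska and {\L}uczak \cite{BL}, by Ferber,
Krivelevich and Naves \cite{FKN}, and for digraphs by Frieze and Pegden
\cite{FP}. Hamiltonicity of random $K$-out graphs was first proved by
Fenner and Frieze \cite{FF}, and we treat it by P\'osa's method
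\cite{P}. Breaker's strategy is a variant of the one in \cite{CE,FGKN}.

\subsection{Notation and terminology}

All graphs have vertex set $V=[n]=\{1,\dots,n\}$. For $A\subseteq V$,
we write $e(A)$ for the number of edges inside $A$, and $N(A)$ for the
set of vertices outside $A$ with a neighbor in $A$. An edge of the board
is \emph{free} until a player claims it. We put
\[
f=\frac{np}{\ln n},\qquad h_m=\sum_{j=1}^m\frac1j=\ln m+O(1).
\]
An event holds \emph{typically} if its probability tends to $1$ as
$n\to\infty$, and $n$ is always large in terms of all constants.

We allow Breaker to claim fewer than $b$ edges in a move, which does not
change the winner. In particular his first move may be empty, so in
Theorem~\ref{maker} we may assume that he starts.

\section{Auxiliary results}

\subsection{Binomial distribution bounds}

We use Chernoff's bounds in the following form (see
\cite[Section 2.1]{JLR}).

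\begin{lemma}\label{chernoff}
Let $X$ be a binomial random variable with mean $\mu$. For $0<a<1$ and
$x>0$,
\[
\Pr(X\le(1-a)\mu)\le e^{-a^2\mu/2},\quad
\Pr(X\ge(1+a)\mu)\le e^{-a^2\mu/3},\quad
\Pr(X\ge x)\le\Big(\frac{e\mu}x\Big)^x.
\]
\end{lemma}

\subsection{The box game}

The next lemma is a version of the box game of \cite{CE}.

\begin{lemma}\label{box}
Suppose that Breaker is to move, and that there are $m\ge2$ disjoint
sets of free edges (boxes), each of size at most $(b-1)(h_m-1)$. Then
Breaker can claim two of the boxes entirely.
\end{lemma}

\begin{proof}
Pad the boxes with imaginary elements to a common size
$\ell\le(b-1)(h_m-1)$. Breaker takes his elements one by one, always
from a remaining box with the most free elements, so the numbers of free
elements in the remaining boxes differ by at most $1$. After each move
of Maker he discards one remaining box, choosing the one Maker played in
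if there is one.

Let $a_j$ be the average number of free elements per remaining box after
the move Breaker makes with $j$ boxes left. He is done if $a_j=0$ for
some $j\ge2$. Otherwise he takes $b$ elements in each of these moves, so
$a_m=\ell-b/m$. When $j+1$ boxes are left, the one discarded has at
least $a_{j+1}-1$ free elements, so $ja_j\le ja_{j+1}+1-b$. Hence
$a_2<\ell-(b-1)(h_m-1)\le0$, which is impossible.
\end{proof}

\subsection{Expanders}

\begin{definition}
Let $k\ge2$ and $n\ge4k$. A graph on $V$ is a \emph{$k$-expander} if
$|N(A)|\ge\min\{k|A|,n/4\}$ for every $A\subseteq V$ with $|A|\le n/2$.
\end{definition}

Adding edges preserves this property. Every $k$-expander is
$k$-connected: if deleting fewer than $k$ vertices disconnected it, the
smallest remaining component $A$ would have $|A|\le n/2$ and $|N(A)|<k$.

\begin{lemma}[P\'osa \cite{P}]\label{posa}
Let $x$ be an endpoint of a longest path in a $k$-expander $\Gamma$.
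Then more than $n/8$ vertices $y$ are the other endpoint of a longest
path starting at $x$. For each such $y$, the graph $\Gamma+xy$ is
Hamiltonian or has a longer path than $\Gamma$.
\end{lemma}

\begin{proof}
If $y_0\dots y_\ell$ is a longest path with $y_0=x$, then every neighbor
of $y_\ell$ is some $y_i$. The \emph{rotation} at this neighbor deletes
$y_iy_{i+1}$ from the path and then adds $y_iy_\ell$. The result is a
longest path from $x$ to $y_{i+1}$ (the same path if $i=\ell-1$). Fix a
longest path $P$ starting at $x$, and let $R$ be the set of last
vertices of the paths obtained from $P$ by zero or more rotations. Every
edge deleted along the way has an end in $R$.

Let $u\in N(R)$. Rotate $P$ until its last vertex is adjacent to $u$,
and then rotate at $u$. Since $u\notin R$, a rotation adds an edge at
$u$ only after deleting one. So the first edge at $u$ deleted in this
sequence belongs to $P$, and its other end is in $R$. Thus each vertex
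of $N(R)$ is next to a vertex of $R$ on $P$. As $R$ contains the last
vertex of $P$, we get $|N(R)|<2|R|$, which forces $|R|>n/8$.

Finally, $xy$ closes a longest path into a cycle. If this cycle is not
spanning, then by connectivity some edge leaves it, and this gives a
longer path.
\end{proof}

\subsection{Properties of $G\sim\gnp$}

Call a graph \emph{$\gamma$-good} if it has the following two
properties:
\begin{itemize}
\item[(P1)] every degree lies between $(1-\gamma)np$ and $(1+\gamma)np$;
\item[(P2)] $e(S)\le\gamma f|S|$ for every $S\subseteq V$ with
$|S|\le n^{1-\gamma}$.
\end{itemize}

\begin{lemma}\label{good}
If $0<\gamma<1/2$ is constant and $f\ge10/\gamma^2$, then $G\sim\gnp$ is
typically $\gamma$-good.
\end{lemma}

\begin{proof}
By Lemma~\ref{chernoff}, (P1) fails with probability at most
$2n\exp(-(1-o(1))\gamma^2np/3)=o(1)$. By the same lemma, a given set of
size $1\le s\le n^{1-\gamma}$ violates (P2) with probability at most
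\[
\Big(\frac{es^2p/2}{\gamma fs}\Big)^{\gamma fs}
=\Big(\frac{es\ln n}{2\gamma n}\Big)^{\gamma fs}
\le n^{-\gamma^2fs/2}\le n^{-5s}.
\]
There are at most $n^s$ such sets, and $\sum_{s\ge1}n^{-4s}=o(1)$.
\end{proof}

\subsection{The minimum degree game}\label{sec:degree}

Fix a positive integer $K$ and put $q=b+1$. In each move Maker selects
one vertex and \emph{serves} it by claiming a free edge at it. Let
$s(v)$ be the number of times $v$ has been served, and let $c(v)$ be the
number of edges at $v$ claimed so far by \emph{either} player. The
\emph{danger} of $v$ is $c(v)-2q\,s(v)$.

\medskip\noindent\textbf{The danger rule:} Among the vertices with
$s(v)<K$, Maker selects one of largest danger, breaking ties by the
smallest label.

\begin{lemma}\label{degree}
Let $0<\eps<1$, $0<\gamma\le\eps/10$ and $K$ be constants. Suppose that
$f\ge10/\gamma^2$, that $b\le(1-\eps)f$, and that $G$ is $\gamma$-good.
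If Maker follows the danger rule, then in each of his first $Kn$ moves
the selected vertex has at least $\eps np/2$ free edges, whichever edges
the players choose.
\end{lemma}

\begin{proof}
Note that $q\le(1-\eps+\gamma)f\le f$. Fix $T\le Kn$, and assume by
induction that Maker was able to make his first $T-1$ moves. For
$t\le T$, let $v_t$ be the vertex selected for his $t$th move. Let $a_t$
be the average danger, just before that move, over the set
$I_t=\{v_t,\dots,v_T\}$ (without multiplicities). Then $a_1\le q$, and
$a_T$ is the danger of $v_T$. By \emph{step $t$} we mean Maker's $t$th
move and Breaker's reply. At most $q$ edges are claimed in a step.

If $I_{t+1}=I_t$, then the edges claimed in step $t$ add at most $2q$ to
the total danger of this set, while serving $v_t$ subtracts $2q$. Hence
$a_{t+1}\le a_t$.

Otherwise $I_{t+1}=I_t\setminus\{v_t\}$. All vertices of $I_t$ had
$s(v)<K$ when $v_t$ was selected, so $v_t$ had the largest danger among
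them, and removing it does not raise the average. Put $j=|I_{t+1}|$, and
let $x_j\le q$ be the number of edges claimed in step $t$ with both ends
in $I_{t+1}$. Then $a_{t+1}\le a_t+(q+x_j)/j$.

The second case occurs once for each $1\le j<|I_1|$. Setting $x_j=0$ for
larger $j$, we obtain
\[
a_T\le q+qh_n+\sum_{j=1}^n\frac{x_j}j .
\]
The sets $I_t$ are nested and no edge is claimed twice, so
$X_j=x_1+\dots+x_j$ counts distinct edges inside a set of at most $j$
vertices. By (P2), $X_j\le\gamma fj$ for all
$j\le m=\lfloor n^{1-\gamma}\rfloor$. Partial summation now gives
\[
\sum_{j=1}^n\frac{x_j}j
=\frac{X_m}m+\sum_{j<m}\frac{X_j}{j(j+1)}+\sum_{j>m}\frac{x_j}j
\le\gamma fh_m+q(h_n-h_m)\le(2\gamma+o(1))np .
\]
Therefore $c(v_T)\le a_T+2qK\le(1-\eps+3\gamma+o(1))np$. By (P1), at
least $(\eps-4\gamma-o(1))np\ge\eps np/2$ edges at $v_T$ are free.
\end{proof}

\section{Maker-Breaker games on $\gnp$}

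\subsection{Breaker's win}

\begin{proof}[Proof of Theorem~\ref{breaker}]
Put $\gamma=\eps/10$ and $C=10/\gamma^2$. By Lemma~\ref{good} we may
assume (P1), so $G$ has at most $n^2p$ edges. Let
$m=\lfloor n/\ln^2n\rfloor$. By averaging, some set $U$ of $2m$ vertices
has $e(U)\le4m^2p$.

Breaker first claims edges inside $U$ until none is free. This takes at
most $4m^2p/b+1\le4m/\ln n+1=o(m)$ moves. At his next turn, therefore,
$U$ still contains $m$ vertices that Maker has not touched. The sets of
free edges at these vertices are disjoint, and each has size at most
\[
(1+\gamma)np\le(1+\eps-\gamma)f(h_m-1)\le(b-1)(h_m-1).
\]
By Lemma~\ref{box}, Breaker can claim two of them entirely.
\end{proof}

\subsection{Maker's win}

We turn to Theorem~\ref{maker}. We may assume that $k\ge2$. Set
\[
\delta=\Big(\frac{\eps}{2k+2}\Big)^2,\qquad
L=\Big\lceil\frac8\delta\Big\rceil,\qquad K=L+256,\qquad
\gamma=\frac1{6K},\qquad C=\frac{10}{\gamma^2},
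\]
and say \emph{good} for $\gamma$-good. Since $\gamma\le\eps/10$,
Lemmas~\ref{good} and~\ref{degree} apply.

\medskip\noindent\textbf{Maker's strategy:} In each of $Kn$ moves, Maker
selects a vertex by the danger rule and claims a uniformly random free
edge at it.
\medskip

For every good $G$, fix a deterministic strategy for Breaker. If Maker
cannot force a Hamiltonian, $k$-connected graph within $Kn$ moves on
$G$, choose a strategy that always prevents this. One exists because the
game is finite and has perfect information. Now sample $G\sim\gnp$ and,
if $G$ is good, play the two strategies against each other. As $G$ is
typically good, it suffices to prove that
\begin{equation}\label{goal}
\Pr(G\text{ is good, and Maker's graph is not Hamiltonian or not
$k$-connected})=o(1).
\end{equation}
Here and below, probabilities are over both $G$ and Maker's choices.

A \emph{table} is a map from the set of \emph{cells} $V\times[K]$ to
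$V$. On a good board each vertex is served exactly $K$ times, so the
play defines a table $\varphi$: the $i$th time Maker serves $v$, he
claims the edge from $v$ to $\varphi(v,i)$. Let $\psi$ be a table whose
entries are independent and uniform in $V$. The following comparison is
the heart of the proof.

\begin{lemma}\label{compare}
Let $\mathcal E$ be a set of tables, and suppose that membership in
$\mathcal E$ depends only on the entries in a fixed set $D$ of $t$
cells. Then
\[
\Pr(G\text{ is good and }\varphi\in\mathcal E)\le
\min\{(2/\eps)^t,\,2^n\}\cdot\Pr(\psi\in\mathcal E).
\]
\end{lemma}

\begin{proof}
Fix a map $\alpha:D\to V$. Maker never claims an edge twice, so
$\varphi$ can agree with $\alpha$ only if the $t$ pairs
$\{v,\alpha(v,i)\}$, $(v,i)\in D$, are distinct edges of $G$. This has
probability at most $p^t$. Condition on any good $G$ for which it holds.

Each time Maker is about to fill a cell of $D$, Lemma~\ref{degree} shows
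that he picks the entry prescribed by $\alpha$ with probability at most
$2/(\eps np)$, whatever the history. Hence
\[
\Pr(G\text{ is good and }\varphi|_D=\alpha)\le
p^t\Big(\frac2{\eps np}\Big)^t=\Big(\frac2\eps\Big)^t\Pr(\psi|_D=\alpha).
\]
Summing over the maps $\alpha$ that define $\mathcal E$ gives the first
bound.

For the second bound we may take $D$ to be the set of all $Kn$ cells.
The danger rule and Breaker's strategy are deterministic, so on a given
good board at most one play produces $\alpha$. Its probability is
$\prod_{j=1}^{Kn}1/d_j$, where $d_j$ is the number of free edges at the
vertex selected in move $j$. At most $Knq\le Knf$ edges are claimed in
this play, so at most $2Kn/(\gamma\ln n)=o(n)$ vertices ever have
$c(v)>\gamma np$. Thus $d_j\ge(1-2\gamma)np$ for all but $o(n)$ moves by
(P1), and $d_j\ge\eps np/2$ for the rest. Since
$(1-2\gamma)^K\ge1-2\gamma K=2/3$, we get
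\[
\Pr(G\text{ is good and }\varphi=\alpha)\le
p^{Kn}\cdot\frac{(3/2)^n(2/\eps)^{o(n)}}{(np)^{Kn}}
\le2^n\Pr(\psi=\alpha).
\]
Summing over $\alpha\in\mathcal E$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maker}]
For a table $\alpha$, let $\Gamma_j(\alpha)$ be the graph formed by the
pairs $\{v,\alpha(v,i)\}$ with $v\in V$ and $i\le j$, ignoring loops and
repetitions. Maker's graph is $\Gamma_K(\varphi)$. Let $\mathcal E_1$ be
the set of tables for which $\Gamma_L$ is not a $k$-expander. Let
$\mathcal E_2$ be the set of tables for which $\Gamma_L$ is a
$k$-expander but $\Gamma_K$ is not Hamiltonian. Since $k$-expanders are
$k$-connected, \eqref{goal} follows once we show that
$\Pr(G\text{ is good and }\varphi\in\mathcal E_i)=o(1)$ for $i=1,2$.

\medskip\noindent\textbf{Expansion.} Suppose that a set $A$ of size
$1\le a\le n/2$ violates the expansion condition in $\Gamma_L$. Then
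$A\cup N(A)$ lies in a set $B$ of size
$\min\{(k+1)a,\lfloor3n/4\rfloor\}$, so all $La$ cells of $A\times[L]$
have their entries in $B$. For fixed $A$ and $B$, the table $\psi$ has
this property with probability $(|B|/n)^{La}$.

For $a\le\delta n$ we use the first bound of Lemma~\ref{compare}. In
this range $|B|=(k+1)a$ and
$\frac2\eps\cdot\frac{|B|}n\le\sqrt{a/n}$. There are at most
$(en/a)^{(k+2)a}\le(n/a)^{(2k+4)a}$ pairs $A,B$. As $L/2\ge2k+5$, these
pairs contribute at most
\[
\sum_{1\le a\le\delta n}\Big(\frac an\Big)^{(L/2-2k-4)a}
\le\sum_{1\le a\le\delta n}\Big(\frac an\Big)^a
\le\frac1n\sum_{a\ge1}a\delta^{a-1}=o(1).
\]
For $a>\delta n$ we use the second bound. There are at most $4^n$ pairs
$A,B$ in all, and $La\ge8n$. They contribute at most
$4^n\cdot2^n\cdot(3/4)^{8n}=o(1)$.

\medskip\noindent\textbf{Hamiltonicity.} By the second bound of
Lemma~\ref{compare}, it is enough to show that
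$\Pr(\psi\in\mathcal E_2)\le e^{-n}$. Reveal $\psi$ on $V\times[L]$, and
suppose that $\Gamma_L(\psi)$ is a $k$-expander. Each vertex has $256$
cells left. We reveal $32n$ of these cells, one at a time, as follows.

Let $\Gamma$ be the graph of the cells revealed so far, which is a
$k$-expander. By Lemma~\ref{posa}, more than $n/8$ vertices are
endpoints of longest paths in $\Gamma$. Since $256\cdot n/8=32n$, one of
them, say $x$, still has an unrevealed cell. Reveal its entry $y$, which
is uniform in $V$ given the past. By Lemma~\ref{posa}, with probability
at least $1/8$ the graph $\Gamma+xy$ is Hamiltonian or has a longer path
than $\Gamma$. After $n$ such successes the graph must be Hamiltonian.
Hence, by Lemma~\ref{chernoff},
\[
\Pr(\psi\in\mathcal E_2)\le\Pr\big(\Bin(32n,1/8)\le n\big)\le e^{-9n/8}.
\qedhere
\]
\end{proof}

\section{Concluding remarks and open questions}

The proof gives a little more than Theorem~\ref{main}. Maker needs
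$O(n)$ moves, where the strategy of \cite{FGKN} takes order
$n\ln n/\ln\ln n$. Also, Theorems~\ref{breaker} and~\ref{maker} require
only $p\ge\frac{C\ln n}n$, so the conjecture of \cite{SS} follows
without a separate argument for constant bias. We have not addressed the
other results of \cite{FGKN}, namely the explicit bounds for
$p=\Theta(\frac{\ln n}n)$ and the Avoider-Enforcer games.

Our constant $K$ is large and depends on $\eps$, whereas the random
$3$-out graph is already typically Hamiltonian \cite{BF}. It would be
interesting to know whether the same one-rule strategy wins
$\mathcal H(G)$ with $K=3$ for every fixed $\eps>0$ and
$p=\omega(\frac{\ln n}n)$.

\begin{thebibliography}{99}

\bibitem{BL} M.~Bednarska and T.~{\L}uczak, Biased positional games for
which random strategies are nearly optimal, \emph{Combinatorica} 20
(2000), 477--488.

\bibitem{BF} T.~Bohman and A.~Frieze, Hamilton cycles in 3-out,
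\emph{Random Structures and Algorithms} 35 (2009), 393--417.

\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s, Biased positional games,
\emph{Annals of Discrete Mathematics} 2 (1978), 221--228.

\bibitem{FF} T.~I.~Fenner and A.~M.~Frieze, On the existence of
Hamiltonian cycles in a class of random graphs, \emph{Discrete
Mathematics} 45 (1983), 301--305.

\bibitem{FGKN} A.~Ferber, R.~Glebov, M.~Krivelevich and A.~Naor, Biased
games on random boards, \emph{Random Structures and Algorithms} 46
(2015), 651--676; arXiv:1210.7618.

\bibitem{FKN} A.~Ferber, M.~Krivelevich and H.~Naves, Generating random
graphs in biased Maker-Breaker games, arXiv:1310.4096.

\bibitem{FP} A.~Frieze and W.~Pegden, Maker Breaker on digraphs,
arXiv:2003.13521.

\bibitem{GS} H.~Gebauer and T.~Szab\'o, Asymptotic random graph
intuition for the biased connectivity game, \emph{Random Structures and
Algorithms} 35 (2009), 431--443.

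\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random
Graphs}, Wiley, 2000.

\bibitem{K} M.~Krivelevich, The critical bias for the Hamiltonicity game
is $(1+o(1))n/\ln n$, \emph{Journal of the American Mathematical
Society} 24 (2011), 125--131.

\bibitem{P} L.~P\'osa, Hamiltonian circuits in random graphs,
\emph{Discrete Mathematics} 14 (1976), 359--364.

\bibitem{SS} M.~Stojakovi\'c and T.~Szab\'o, Positional games on random
graphs, \emph{Random Structures and Algorithms} 26 (2005), 204--223.

\end{thebibliography}

\end{document}
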